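\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\transp}{^{\mathrm{tr}}}

\title{Horn's problem for totally nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
We determine, up to an error bounded in terms of $n$ alone, the possible eigenvalues of a product of two invertible totally nonnegative $n\times n$ matrices with prescribed eigenvalues. In logarithmic coordinates, the set of possible spectra lies between two explicit translates of the cone defined by Lidskii's inequalities. The set need not be convex, so no system of linear inequalities describes it exactly. The main step is a sharp inequality: each elementary symmetric function of the eigenvalues of the product is smallest when the factors are oppositely ordered diagonal matrices. We also obtain sharp totally nonnegative versions of inequalities of Fiedler, of Hoffman and Wielandt, and of Weyl.
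\end{abstract}

\section*{Introduction.}

This paper concerns the eigenvalues of a product of two totally nonnegative matrices. (A real matrix is \emph{totally nonnegative}, or \emph{tnn}, when none of its minors is negative.) An invertible tnn matrix has positive real eigenvalues, and a product of tnn matrices is tnn. One can therefore pose Horn's problem for this class: given the eigenvalues of $A$ and of $B$, which lists occur as the eigenvalues of $AB$? We answer this question for matrices of every size, up to an error that depends only on the size.

Write $\alpha$, $\beta$, $\gamma$ for the decreasing lists of logarithms of the eigenvalues of $A$, $B$, $AB$. For positive definite $A$ and $B$, the possible triples form the polyhedral cone defined by Horn's inequalities, by work of Klyachko and of Knutson and Tao; see the survey \cite{Ful}. Among the oldest of these inequalities are those of Gelfand, Naimark and Lidskii:
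\begin{equation}\label{lidskii}
\sum_{j\in J}(\alpha_j+\beta_{n+1-j})\le \gamma_1+\dots+\gamma_{|J|}
\qquad\text{for } J\subseteq\{1,\dots,n\}.
\end{equation}
We call them Lidskii's inequalities. Horn's cone also governs the singular values of products. Alekseev, Podkopaeva and Szenes \cite{APS} have shown that it reappears for maximal path weights in planar networks, which are tropical versions of singular values; see \cite{ABGL} for more factors.

The eigenvalues of tnn matrices behave differently. The two factors of
$\left[\begin{smallmatrix}1&0\\ t&1\end{smallmatrix}\right]
\left[\begin{smallmatrix}1&t\\ 0&1\end{smallmatrix}\right]$
are unipotent, while the product has trace $2+t^2$. Thus even the inequality $\gamma_1\le\alpha_1+\beta_1$ fails, by an unbounded amount. The Hermitian minimax principles are not available, and the eigenvalues of an interior principal submatrix need not interlace those of the matrix. Some substitutes are known. Garloff \cite{Gar} proved that the eigenvalues of a tnn matrix majorise its diagonal, which gives the sharp lower bound for the trace of $AB$. Pinkus \cite{Pin} proved a weak form of interlacing for interior principal submatrices. These results, and the question of eigenvalue inequalities for products, are discussed by Fallat and Johnson in \cite[Chapter 5]{FJ}. We know of no earlier description of the possible triples for general $n$, even an asymptotic one.

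Our main result is Theorem \ref{main}. Let $\hc(\alpha,\beta)$ be the set of lists $\gamma$ that occur for tnn factors. Let $\lc(\alpha,\beta)$ be the set of decreasing lists $\gamma$ that satisfy \eqref{lidskii}, with equality when $|J|=n$. We prove that
\[
\lc(\alpha,\beta)+(4n\log n)\,\rho\ \subseteq\ \hc(\alpha,\beta)\ \subseteq\ \lc(\alpha,\beta)-\kappa,
\]
where $\rho_j=n+1-2j$ and $\kappa_j=\log\frac{n+1-j}{j}$. The two translations do not depend on $\alpha$ or $\beta$. It follows that the multiplicative inequalities that hold up to a constant among the eigenvalues of $A$, $B$ and $AB$ are precisely the consequences of Lidskii's (Corollary \ref{ratios}).

The second inclusion comes from an exact result, Theorem \ref{coefficients}: every elementary symmetric function of the eigenvalues of $AB$ is minimised by oppositely ordered diagonal matrices. To prove it, we eliminate the last diagonal entry of each factor. This produces two smaller tnn matrices, whose characteristic polynomials are averages of the polynomials obtained by omitting one eigenvalue of the factor. A concavity argument allows us to pass to the terms of these averages, and the induction closes. The theorem yields tnn versions of the inequalities of Fiedler \cite{Fie} and of Hoffman and Wielandt \cite{HW}. A separate argument proves \eqref{lidskii} without error when $|J|=1$ or $|J|=n-1$. For the first inclusion, we build approximate solutions from bidiagonal matrices and correct them by a fixed point argument.

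We do not describe $\hc(\alpha,\beta)$ exactly within a bounded distance of the boundary of $\lc(\alpha,\beta)$. Example \ref{cusp} shows that the first translation cannot be omitted, and that the exact answer is nonlinear already for $n=3$. The second translation can be omitted for $n\le3$; whether it can be omitted for $n\ge4$ is left open.
\medskip

The following notation is in force in all sections.
\begin{itemize}
\item Matrices are real, and $\|\cdot\|$ is the Euclidean operator norm. The minor of $A$ with row set $I$ and column set $J$ is $[I|J](A)$. The empty minor is $1$.
\item The words ``increasing'' and ``decreasing'' allow equalities.
\item If $A$ has real eigenvalues, then $\lambda(A)=(\lambda_1(A),\dots,\lambda_n(A))$ lists them in decreasing order. If they are positive, $\ell(A)$ is the list of their logarithms.
\item For $x\in\bbR^n$, we write $s_k(x)$ for the sum of the $k$ largest entries, $\chi_x$ for the polynomial $\prod_j(T-x_j)$, and $e^x$ for the matrix $\diag(e^{x_1},\dots,e^{x_n})$. The list $x^{(i)}$ is obtained by omitting $x_i$.
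\item $e_k(x)$ is the $k$th elementary symmetric function of $x$, with $e_0=1$, and $e_k=0$ if $k<0$ or $k>n$. For a matrix, $e_k(A):=\sum_{|I|=k}[I|I](A)$ is the same function of its eigenvalues.
\end{itemize}

\section{Two classes of matrices with positive eigenvalues.}

\subsection{Totally nonnegative matrices.}

A matrix is \emph{totally positive} when each of its minors is positive. By the Cauchy--Binet formula, products of tnn matrices are tnn, and the product of a totally positive matrix with an invertible tnn matrix is totally positive. We need four classical facts, for which \cite{Ando} and \cite{FJ} are general references. The first three are due to Whitney, to Gantmacher and Krein, and to Cryer, respectively.

\begin{theo}\label{classical}
Let $A$ be an $n\times n$ tnn matrix.
\begin{enumerate}
\item $A$ is a limit of totally positive matrices.
\item If $A$ is totally positive, then its eigenvalues are positive and distinct. They are strictly interlaced by the eigenvalues of the matrix obtained by deleting the last row and column.
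\item If $A$ is invertible, then $A=LDU$, where $D$ is a positive diagonal matrix and $L$, $U$ are tnn lower and upper unitriangular matrices.
\item If $A$ is invertible, then $\Sigma A^{-1}\Sigma$ is tnn, where $\Sigma=\diag(1,-1,1,\dots)$.
\end{enumerate}
\end{theo}

By parts 1 and 2, the eigenvalues of a tnn matrix are real and nonnegative. The map $A\mapsto\lambda(A)$ is continuous on the set of tnn matrices.

\subsection{Positive definite matrices.}

For $x,y\in\bbR^n$, we write $x\prec y$ when $s_k(x)\le s_k(y)$ for all $k$, with equality for $k=n$. Equivalently, $x$ is a convex combination of rearrangements of $y$.

\begin{nota}
For decreasing lists $\alpha,\beta\in\bbR^n$, and for decreasing lists $x,y$ of $n$ nonnegative numbers, set
\begin{align*}
\delta(\alpha,\beta)&:=(\alpha_1+\beta_n,\ \alpha_2+\beta_{n-1},\ \dots,\ \alpha_n+\beta_1),\\
E_k(x,y)&:=e_k(x_1y_n,\ x_2y_{n-1},\ \dots,\ x_ny_1).
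\end{align*}
Note that $E_k(x,y)=E_k(y,x)$.
\end{nota}

Lidskii's theorem \cite[Corollary III.4.6]{Bha} states that $\delta(\ell(X),\ell(Y))\prec\ell(XY)$ for positive definite symmetric matrices $X$ and $Y$. We use it in the following form.

\begin{lem}\label{pd}
If $X$ and $Y$ are positive definite symmetric matrices, then $e_k(XY)\ge E_k(\lambda(X),\lambda(Y))$ for all $k$. In particular,
\begin{equation}\label{rearrange}
e_k(x_1y_{\sigma(1)},\dots,x_ny_{\sigma(n)})\ge E_k(x,y)
\end{equation}
for all decreasing positive lists $x,y$ and all $\sigma\in S_n$.
\end{lem}

\begin{proof}
The function $u\mapsto e_k(e^{u_1},\dots,e^{u_n})$ is convex and symmetric, so it is monotone for $\prec$. Apply it to Lidskii's theorem. The second statement is the case of diagonal matrices.
\end{proof}

\section{Eliminating the last diagonal entry.}

This section provides the two ingredients of our induction on the size of the matrices.

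\subsection{Two smaller matrices.}

Let $A=(a_{ij})$ be a totally positive $n\times n$ matrix with $n\ge2$. Define $(n-1)\times(n-1)$ matrices
\[
A':=(a_{ij})_{i,j<n},\qquad A'':=\bigl(a_{ij}-a_{in}a_{nn}^{-1}a_{nj}\bigr)_{i,j<n}.
\]
The Schur complement $A''$ is produced by the first step of Cauchon's deleting derivations algorithm, which was applied to tnn matrices in \cite{GLL}. By Sylvester's identity (see \cite[Proposition 3.7]{GLL}),
\begin{equation}\label{sylvester}
[I\cup\{n\}\,|\,J\cup\{n\}](A)=a_{nn}\,[I|J](A'')
\end{equation}
for $I,J\subseteq\{1,\dots,n-1\}$ of equal size. Thus $A'$ and $A''$ are both totally positive.

\begin{lem}\label{weights}
Set $x:=\lambda(A)$. There are positive numbers $w_1,\dots,w_n$ with $\sum_i w_i=1$ and $\sum_i w_ix_i=a_{nn}$ such that
\[
\chi_{\lambda(A')}=\sum_{i=1}^n w_i\,\chi_{x^{(i)}}
\qquad\text{and}\qquad
\chi_{\lambda(A'')}=\sum_{i=1}^n\frac{w_ix_i}{a_{nn}}\,\chi_{x^{(i)}}.
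\]
\end{lem}

\begin{proof}
Lagrange interpolation at the distinct points $x_i$ gives the first formula, with $w_i=\chi_{\lambda(A')}(x_i)/\chi_{x^{(i)}}(x_i)$. By strict interlacing, the numerator and the denominator both have sign $(-1)^{i-1}$, so $w_i>0$.

Now separate the principal minors of $A$ that involve the index $n$ from those that do not. By \eqref{sylvester}, we get $\chi_x=T\chi_{\lambda(A')}-a_{nn}\chi_{\lambda(A'')}$. Comparing leading coefficients in the first formula gives $\sum_i w_i=1$, and so
\[
a_{nn}\chi_{\lambda(A'')}=\sum_i w_i\bigl(T-(T-x_i)\bigr)\chi_{x^{(i)}}=\sum_i w_ix_i\,\chi_{x^{(i)}}.
\]
The leading coefficients here give $\sum_i w_ix_i=a_{nn}$.
\end{proof}

\subsection{An averaging inequality.}

We must compare the value of $E_k$ at the roots of an average of polynomials with the average of its values. We begin with two polynomials whose roots interlace.

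\begin{lem}\label{twoterms}
Let $x,y,z,c$ be decreasing lists of $r$ positive numbers. Assume that the entries of $y$ are distinct, that
\[
x_1\ge y_1\ge x_2\ge y_2\ge\dots\ge x_r\ge y_r,
\]
and that $\chi_z=t\chi_x+(1-t)\chi_y$ for some $t\in[0,1]$. Then, for all $k$,
\[
E_k(z,c)\ge tE_k(x,c)+(1-t)E_k(y,c).
\]
\end{lem}

\begin{proof}
We have $(-1)^j\chi_x(y_j)\ge0$ and $(-1)^{j-1}\chi_{y^{(j)}}(y_j)>0$. Hence there is a real column vector $v$ with $v_j^2=-\chi_x(y_j)/\chi_{y^{(j)}}(y_j)$ for all $j$. For $s\in[0,1]$, the matrix $X(s):=\diag(y)+svv\transp$ is positive definite. Its characteristic polynomial is
\[
\chi_y-s\sum_j v_j^2\,\chi_{y^{(j)}}=\chi_y+s(\chi_x-\chi_y),
\]
by Lagrange interpolation of $\chi_x-\chi_y$ at the points $y_j$. So the lists of eigenvalues of $X(0)$, $X(t)$ and $X(1)$ are $y$, $z$ and $x$.

Using an orthonormal basis of eigenvectors of $X(t)$, choose a positive definite $Y$ with $\lambda(Y)=c$ such that $X(t)Y$ has the eigenvalues $z_jc_{r+1-j}$. The matrix $X(s)Y$ is the sum of $X(0)Y$ and $s$ times a matrix of rank at most one, so each of its minors is an affine function of $s$. Therefore
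\[
E_k(z,c)=e_k(X(t)Y)=t\,e_k(X(1)Y)+(1-t)\,e_k(X(0)Y).
\]
Apply Lemma \ref{pd} to the two terms on the right.
\end{proof}

\begin{prop}\label{average}
Let $x_1>\dots>x_n>0$, where $n\ge2$, and let $w_1,\dots,w_n$ be positive numbers with sum $1$. Let $z$ and $c$ be decreasing lists of $n-1$ positive numbers, with $\chi_z=\sum_i w_i\chi_{x^{(i)}}$. Then, for all $k$,
\[
E_k(z,c)\ge\sum_{i=1}^n w_iE_k(x^{(i)},c).
\]
\end{prop}

\begin{proof}
For $1\le r\le n$, set $W_r:=w_1+\dots+w_r$ and
\[
f_r:=\frac1{W_r}\sum_{i\le r}w_i\,\chi_{x^{(i)}}=\frac{\chi_x}{W_r}\sum_{i\le r}\frac{w_i}{T-x_i}.
\]
This is a monic polynomial of degree $n-1$. It vanishes at $x_{r+1},\dots,x_n$, and the last sum has a zero $\xi_j$ in $(x_{j+1},x_j)$ for each $j<r$. The roots of $f_r$ thus form the strictly decreasing list
\[
z^{[r]}=(\xi_1,\dots,\xi_{r-1},x_{r+1},\dots,x_n).
\]
For $r<n$, the lists $x^{(r+1)}=(x_1,\dots,x_r,x_{r+2},\dots,x_n)$ and $z^{[r]}$ interlace as the lists $x$ and $y$ do in Lemma \ref{twoterms}. Since $W_{r+1}f_{r+1}=w_{r+1}\chi_{x^{(r+1)}}+W_rf_r$, that lemma gives
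\[
W_{r+1}E_k(z^{[r+1]},c)\ge w_{r+1}E_k(x^{(r+1)},c)+W_rE_k(z^{[r]},c).
\]
Add these inequalities for $r=1,\dots,n-1$, and note that $z^{[1]}=x^{(1)}$ and $z^{[n]}=z$.
\end{proof}

\section{The characteristic polynomial of a product.}

\subsection{Two factors.}

We can now bound all the coefficients of the characteristic polynomial of $AB$. Singular matrices are allowed here.

\begin{theo}\label{coefficients}
Let $A$ and $B$ be $n\times n$ tnn matrices. Then, for all $k$,
\[
e_k(AB)\ \ge\ \sum_{|I|=k}[I|I](A)\,[I|I](B)\ \ge\ E_k(\lambda(A),\lambda(B)).
\]
Equality holds throughout when $A$ and $B$ are diagonal, with the diagonal of $A$ decreasing and that of $B$ increasing.
\end{theo}

\begin{proof}
The statement about equality is clear. Denote the middle sum by $P_k(A,B)$. The Cauchy--Binet formula gives $e_k(AB)=\sum_{I,J}[I|J](A)[J|I](B)$, where $|I|=|J|=k$. Discarding the terms with $I\ne J$ proves the first inequality.

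We prove the second by induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. By continuity and Theorem \ref{classical}(1), we may assume that $A$ and $B$ are totally positive. Set $x:=\lambda(A)$ and $y:=\lambda(B)$. Let $(v_i)$ and $(w_j)$ be the weights given by Lemma \ref{weights} for $A$ and for $B$. By \eqref{sylvester} and the induction hypothesis,
\begin{align*}
P_k(A,B)&=P_k(A',B')+a_{nn}b_{nn}\,P_{k-1}(A'',B'')\\
&\ge E_k(\lambda(A'),\lambda(B'))+a_{nn}b_{nn}\,E_{k-1}(\lambda(A''),\lambda(B'')).
\end{align*}
Apply Proposition \ref{average} to each term, first in the first argument and then in the second. For the first term, the weights are $v_i$ and $w_j$. For the second, they are $v_ix_i/a_{nn}$ and $w_jy_j/b_{nn}$. We obtain
\[
P_k(A,B)\ge\sum_{i,j}v_iw_j\Bigl(E_k(x^{(i)},y^{(j)})+x_iy_j\,E_{k-1}(x^{(i)},y^{(j)})\Bigr).
\]
The expression in brackets is $e_k$ of a list of $n$ products: the product $x_iy_j$, and the $n-1$ products that pair $x^{(i)}$ with $y^{(j)}$ in opposite order. Each entry of $x$ and each entry of $y$ is used once, so the expression is at least $E_k(x,y)$, by \eqref{rearrange}. As $\sum_{i,j}v_iw_j=1$, the induction is complete.
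\end{proof}

The two parts of the next corollary are the analogues of Fiedler's determinant inequality \cite{Fie} and of the Hoffman--Wielandt inequality \cite{HW}. Both become equalities for the diagonal matrices in the theorem.

\begin{cor}\label{fiedler}
Let $A$ and $B$ be invertible $n\times n$ tnn matrices. Then
\begin{enumerate}
\item $\displaystyle\det(A+B^{-1})\ge\prod_{j=1}^n\bigl(\lambda_j(A)+\lambda_j(B^{-1})\bigr)$;
\item $\displaystyle\sum_{j=1}^n\bigl(\log\lambda_j(AB)\bigr)^2\ge\sum_{j=1}^n\bigl(\log\lambda_j(A)-\log\lambda_j(B^{-1})\bigr)^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Note that $\lambda_j(B^{-1})=\lambda_{n+1-j}(B)^{-1}$. For part 1, sum the inequalities of Theorem \ref{coefficients} over $k$ and divide by $\det B$. For part 2, we use the sum of squared logarithms inequality \cite[Theorem 1.2]{BNST}: if two lists $x,y$ of $n$ positive numbers satisfy $e_k(x)\le e_k(y)$ for $k<n$ and $e_n(x)=e_n(y)$, then $\sum_j(\log x_j)^2\le\sum_j(\log y_j)^2$. By the theorem, this applies with $x_j=\lambda_j(A)\lambda_{n+1-j}(B)$ and $y=\lambda(AB)$.
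\end{proof}

\subsection{Several factors.}

With more than two factors there is no preferred ordering, but diagonal matrices remain extremal for the determinant.

\begin{theo}\label{several}
Let $A_1,\dots,A_m$ be $n\times n$ tnn matrices, with $m\ge2$. Then
\[
\det(I_n+A_1\cdots A_m)\ \ge\ \min_{\sigma_1,\dots,\sigma_m\in S_n}\ \prod_{j=1}^n\Bigl(1+\prod_{r=1}^m\lambda_{\sigma_r(j)}(A_r)\Bigr).
\]
\end{theo}

\begin{proof}
Write $X_r:=\lambda(A_r)$, and denote the right-hand side by $M(X_1,\dots,X_m)$. Fix all the arguments of $M$ except one, say $z$, and assume that all the lists are positive. By \eqref{rearrange}, $M$ is then the minimum of $\sum_kE_k(z,c)$ over a finite set of lists $c$ that does not depend on $z$. Since a minimum of averages is at least the average of the minima, $M$ satisfies the inequality of Proposition \ref{average} in each argument.

The left-hand side of the theorem is at least $P:=\sum_I\prod_r[I|I](A_r)$, the sum being over all subsets $I$. We show by induction on $n$ that $P\ge M(X_1,\dots,X_m)$. As before, we may assume that $n\ge2$ and that the $A_r$ are totally positive. Let $(w_{r,i})_i$ be the weights for $A_r$. Split $P$ according to whether $n\in I$. Then apply \eqref{sylvester}, the induction hypothesis, and the averaging inequality in each argument. This gives
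\[
P\ge\sum_{i_1,\dots,i_m}\Bigl(\prod_r w_{r,i_r}\Bigr)\Bigl(1+\prod_r\lambda_{i_r}(A_r)\Bigr)M\bigl(X_1^{(i_1)},\dots,X_m^{(i_m)}\bigr).
\]
In each term, the product of the last two factors is one of the products over which $M(X_1,\dots,X_m)$ is the minimum. The result follows.
\end{proof}

\section{The extreme eigenvalues of a product.}

For the largest and the smallest eigenvalue, Lidskii's inequalities hold without error. We need one half of the interlacing theorem of Pinkus \cite{Pin}, and include a short proof.

\begin{lem}[Pinkus]\label{pinkus}
Let $A$ be a totally positive $n\times n$ matrix. Then each principal submatrix of $A$ of size $n+1-j$ has spectral radius at least $\lambda_j(A)$.
\end{lem}

\begin{proof}
Let $C$ be obtained by deleting row $i$ and column $i$ of $A$. It suffices to prove that $\lambda_r(C)\ge\lambda_{r+1}(A)$ for $r<n$, since we can then delete $j-1$ indices in turn. Suppose instead that $\lambda_r(C)<\theta<\lambda_{r+1}(A)$, where $\theta$ is chosen not to be an eigenvalue of $A$ or of $C$.

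For $t\in[0,1]$, let $A(t)$ be obtained by multiplying row $i$ of $A$ by $t$. The eigenvalues of $A(0)$ are $0$ and those of $C$. Hence the continuous functions $\lambda_r(A(t))$ and $\lambda_{r+1}(A(t))$ are both below $\theta$ at $t=0$ and above $\theta$ at $t=1$. Each therefore takes the value $\theta$ in $(0,1)$. They do so at different points, because $A(t)$ is totally positive for $t>0$ and so has distinct eigenvalues. But $\det(\theta I_n-A(t))$ is a nonzero affine function of $t$, and cannot have two zeros.
\end{proof}

\begin{theo}\label{radius}
Let $A_1,\dots,A_m$ be $n\times n$ tnn matrices. Then there are permutations $\sigma_1,\dots,\sigma_m\in S_n$ such that
\[
\prod_{r=1}^m\lambda_{\sigma_r(i)}(A_r)\le\lambda_1(A_1\cdots A_m)\qquad\text{for } i=1,\dots,n.
\]
In other words, the least spectral radius of a product of tnn matrices with prescribed eigenvalues is attained by diagonal matrices.
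\end{theo}

\begin{proof}
As there are only finitely many choices of permutations, we may assume by continuity that the $A_r$ are totally positive. Let $v_m$ be a positive eigenvector of $A_1\cdots A_m$ for its largest eigenvalue. Define positive vectors $v_{r-1}:=A_rv_r$ for $r=m,\dots,1$, and set $d_{r,i}:=(v_{r-1})_i/(v_r)_i$. Then $\prod_r d_{r,i}=\lambda_1(A_1\cdots A_m)$ for every $i$.

Choose $\sigma_r$ so that $d_{r,i}$ occupies position $\sigma_r(i)$ when $d_{r,1},\dots,d_{r,n}$ are put in decreasing order. It suffices to show that $\lambda_{\sigma_r(i)}(A_r)\le d_{r,i}$. The set $I:=\{h\mid\sigma_r(h)\ge\sigma_r(i)\}$ has $n+1-\sigma_r(i)$ elements. For $h\in I$, we have
\[
\sum_{l\in I}(A_r)_{hl}(v_r)_l\le(A_rv_r)_h=d_{r,h}(v_r)_h\le d_{r,i}(v_r)_h.
\]
As $v_r$ is positive, the principal submatrix of $A_r$ indexed by $I$ has spectral radius at most $d_{r,i}$. Now apply Lemma \ref{pinkus}.
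\end{proof}

For two factors we obtain Weyl's inequalities for the extreme eigenvalues.

\begin{cor}\label{weyl}
Let $A$ and $B$ be $n\times n$ tnn matrices. Then, for all $j$,
\[
\lambda_n(AB)\le\lambda_j(A)\,\lambda_{n+1-j}(B)\le\lambda_1(AB).
\]
\end{cor}

\begin{proof}
Take $\sigma_1,\sigma_2$ from Theorem \ref{radius}. There are $j$ indices $i$ with $\sigma_1(i)\le j$, and $n+1-j$ indices with $\sigma_2(i)\le n+1-j$. Some index has both properties, and it gives the second inequality. When $A$ and $B$ are invertible, the first inequality is the second one applied to the tnn matrices $\Sigma B^{-1}\Sigma$ and $\Sigma A^{-1}\Sigma$. It follows in general by continuity.
\end{proof}

\section{Products with approximately prescribed eigenvalues.}

We turn to the converse. Our factors will be triangular, so the task is to find a tnn matrix with given pivots and with eigenvalues close to given ones.

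\begin{nota}
The \emph{pivots} $p_1(X),\dots,p_n(X)$ of a positive definite symmetric matrix $X$ are the diagonal entries of $D$ in its factorisation $X=LDU$. Thus $p_1(X)\cdots p_j(X)$ is the $j$th leading principal minor, and
\[
p_j(X)=\min\{v\transp Xv\mid v_j=1,\ v_i=0\text{ for } i>j\}.
\]
For positive definite $X,Y$ and $M\ge1$, write $X\asymp_M Y$ when $MY-X$ and $MX-Y$ are positive semidefinite. The same notation applies to positive numbers.
\end{nota}

If $X\asymp_M Y$, then $p_j(X)\asymp_M p_j(Y)$ by the formula above, and $\lambda_j(X)\asymp_M\lambda_j(Y)$ by the minimax principle. Since $KXK\transp$ and $X^{1/2}K\transp KX^{1/2}$ have the same eigenvalues, we also see that
\begin{equation}\label{congruence}
\|K\|,\|K^{-1}\|\le M\quad\Longrightarrow\quad\lambda_j(KXK\transp)\asymp_{M^2}\lambda_j(X).
\end{equation}

The reduction from $g$ to $h$ in the next proof is the usual one in inductive proofs of the Schur--Horn theorem; compare \cite{CL}. We realise it by bidiagonal matrices instead of rotations.

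\begin{lem}\label{bidiagonal}
Let $g\in\bbR^n$ be increasing, and let $\delta\prec g$. Then there is a tnn upper unitriangular matrix $K$, depending continuously on $(g,\delta)$, such that, with $M_n:=n^{n-1}$,
\[
\|K\|,\|K^{-1}\|\le M_n\qquad\text{and}\qquad p_j(Ke^gK\transp)\asymp_{M_n^2}e^{\delta_j}\quad\text{for all } j.
\]
\end{lem}

\begin{proof}
We use induction on $n$, taking $K=1$ when $n=1$. Let $n\ge2$. For $j<n$, let $q_j$ be the point of $[g_j,g_{j+1}]$ nearest to $\delta_n$, and set $h_j:=g_j+g_{j+1}-q_j$. Then $h$ depends continuously on $(g,\delta)$, and $g_j\le h_j\le g_{j+1}$, so $h$ is increasing.

Since $\delta\prec g$, there is an $r<n$ with $g_r\le\delta_n\le g_{r+1}$, and then
\[
h=(g_1,\dots,g_{r-1},\ g_r+g_{r+1}-\delta_n,\ g_{r+2},\dots,g_n).
\]
Hence $s_k(h)=s_k(g)$ for $k<n-r$, and $s_k(h)=s_{k+1}(g)-\delta_n$ for $k\ge n-r$. Each of these two expressions is an upper bound for $s_k(\delta^{(n)})$, and the second equals it when $k=n-1$. So $\delta^{(n)}\prec h$. Let $K_0$ be the matrix that the induction hypothesis attaches to $(h,\delta^{(n)})$.

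Let $N$ be the $n\times n$ matrix whose only nonzero entries are $N_{j,j+1}=e^{(h_j-g_{j+1})/2}$, and set
\[
K:=\begin{bmatrix}K_0&0\\0&1\end{bmatrix}(I_n+N).
\]
This matrix is tnn and upper unitriangular, and it is continuous in $(g,\delta)$. As $\|N\|\le1$ and $N^n=0$, both $I_n+N$ and its inverse have norm at most $n$. Thus $\|K\|,\|K^{-1}\|\le nM_{n-1}\le M_n$.

The first $n-1$ rows of $Ke^{g/2}$ form the matrix $K_0e^{h/2}F$, where $F$ is the $(n-1)\times n$ matrix whose nonzero entries are
\[
F_{jj}=e^{(g_j-h_j)/2}\le1,\qquad F_{j,j+1}=1.
\]
We have $\|F\|\le2\le n$. Deleting the first column of $F$ leaves a lower unitriangular bidiagonal matrix $F_0$, and $\|F_0^{-1}\|\le n$ as above. Since $FF\transp-F_0F_0\transp$ is positive semidefinite, we get $FF\transp\asymp_{n^2}I_{n-1}$. The leading principal submatrix $X$ of $Ke^gK\transp$ of size $n-1$ therefore satisfies
\[
X=K_0e^{h/2}FF\transp e^{h/2}K_0\transp\ \asymp_{n^2}\ K_0e^hK_0\transp.
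\]
For $j<n$, we have $p_j(Ke^gK\transp)=p_j(X)$, and the required estimate follows from the induction hypothesis because $n^2M_{n-1}^2\le M_n^2$. Finally, $\det X$ is within a factor $(n^2)^{n-1}=M_n^2$ of $\det e^h$. Hence $p_n(Ke^gK\transp)=\det e^g/\det X$ is within that factor of $e^{\delta_n}$.
\end{proof}

\begin{prop}\label{approximate}
Let $\alpha,\beta,\gamma\in\bbR^n$ be decreasing, with $\delta(\alpha,\beta)\prec\gamma$. Then there are invertible tnn matrices $A$ and $B$, depending continuously on $(\alpha,\beta,\gamma)$, such that
\[
\ell(A)=\alpha,\qquad\ell(B)=\beta,\qquad\|\ell(AB)-\gamma\|_\infty\le4(n-1)\log n.
\]
\end{prop}

\begin{proof}
Set $\delta:=\delta(\alpha,\beta)$ and $g:=(\gamma_n,\dots,\gamma_1)$, and take $K$ from Lemma \ref{bidiagonal}. Let $D$ be the positive diagonal matrix with $D_{jj}^2=e^{\delta_j}/p_j(Ke^gK\transp)$, so that $\|D\|,\|D^{-1}\|\le M_n$. The matrix $C:=(DK)e^g(DK)\transp$ is tnn and positive definite, and its pivots are the numbers $e^{\delta_j}$. By \eqref{congruence},
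\[
\|\ell(C)-\gamma\|_\infty\le\log M_n^4=4(n-1)\log n.
\]
By Theorem \ref{classical}(3), we can write $C=Le^\delta U$ with tnn unitriangular factors $L$ and $U$. These factors are unique and depend continuously on $C$. Set
\[
A:=L\,\diag(e^{\alpha_1},\dots,e^{\alpha_n}),\qquad B:=\diag(e^{\beta_n},\dots,e^{\beta_1})\,U.
\]
These are triangular tnn matrices with the required eigenvalues, and $AB=C$.
\end{proof}

\section{Description of the possible spectra.}

We now assemble the main theorem. Assume from here on that $n\ge2$.

\begin{defi}
For decreasing lists $\alpha,\beta\in\bbR^n$, set
\begin{align*}
\hc(\alpha,\beta)&:=\{\ell(AB)\mid A,B\text{ invertible and tnn},\ \ell(A)=\alpha,\ \ell(B)=\beta\},\\
\lc(\alpha,\beta)&:=\{\gamma\in\bbR^n\mid\gamma\text{ is decreasing and }\delta(\alpha,\beta)\prec\gamma\}.
\end{align*}
Define $\rho,\kappa\in\bbR^n$ by $\rho_j:=n+1-2j$ and $\kappa_j:=\log\frac{n+1-j}{j}$. Both lists are decreasing, with $s_k(\rho)=k(n-k)$ and $s_k(\kappa)=\log\binom nk$.
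\end{defi}

\begin{theo}\label{main}
Let $\alpha,\beta\in\bbR^n$ be decreasing.
\begin{enumerate}
\item $\hc(\alpha,\beta)\subseteq\lc(\alpha,\beta)-\kappa$. Moreover, each $\gamma\in\hc(\alpha,\beta)$ satisfies \eqref{lidskii} for $|J|=1$ and for $|J|=n-1$. In particular, $\hc(\alpha,\beta)\subseteq\lc(\alpha,\beta)$ when $n\le3$.
\item $\lc(\alpha,\beta)+(4n\log n)\rho\subseteq\hc(\alpha,\beta)$. If $\alpha$ and $\beta$ are strictly decreasing, then each point of this translate is realised by totally positive factors.
\end{enumerate}
\end{theo}

\begin{proof}
Set $\delta:=\delta(\alpha,\beta)$.

1. Let $\gamma=\ell(AB)\in\hc(\alpha,\beta)$. Taking determinants gives $s_n(\gamma)=s_n(\delta)$. By Theorem \ref{coefficients},
\[
\binom nk\exp s_k(\gamma)\ge e_k(AB)\ge E_k(\lambda(A),\lambda(B))\ge\exp s_k(\delta).
\]
Thus the decreasing list $\gamma+\kappa$ majorises $\delta$. Corollary \ref{weyl} says that $\gamma_n\le\delta_j\le\gamma_1$ for all $j$. Together with the equality of the sums, this gives \eqref{lidskii} for $|J|=1$ and $|J|=n-1$.

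2. Let $\gamma=\gamma^\circ+(4n\log n)\rho$ with $\gamma^\circ\in\lc(\alpha,\beta)$, and set $c:=4(n-1)\log n$. We prove the two assertions together. For the first, take $\eta:=0$. For the second, choose $\eta$ with $0<\eta\le\frac12$ such that consecutive entries of $\alpha$, and of $\beta$, differ by at least $2\eta$. In both cases, $c+3\eta\le4n\log n$.

For $t\ge0$, set $Q(t):=\{x\in\bbR^n\mid\sum_jx_j=0,\ \|x\|_\infty\le t\}$. The sum of any $k$ entries of a vector in $Q(t)$ has absolute value at most $t\min(k,n-k)\le tk(n-k)$. Consider the compact convex set
\[
Q:=Q(\eta)\times Q(\eta)\times Q(c+\eta).
\]
For $(u,v,x)\in Q$, the lists $\alpha+u$ and $\beta+v$ are decreasing. So is $\gamma+x$, because consecutive entries of $\gamma$ differ by at least $8n\log n$. Moreover,
\[
s_k(\gamma+x)\ge s_k(\gamma^\circ)+2\eta k(n-k)\ge s_k(\delta)+2\eta k(n-k)\ge s_k\bigl(\delta(\alpha+u,\beta+v)\bigr),
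\]
with equality throughout for $k=n$. Hence Proposition \ref{approximate} applies to $(\alpha+u,\beta+v,\gamma+x)$. It gives matrices $A$ and $B$ that are continuous functions of $(u,v,x)\in Q$.

If $\eta=0$, set $G:=I_n$. If $\eta>0$, use Theorem \ref{classical}(1) and a rescaling to choose a totally positive matrix $G$ of determinant $1$ close to $I_n$. As $Q$ is compact, we can take $G$ so close that replacing $A,B$ by $GA,GB$ changes each entry of $\ell(A)$, $\ell(B)$ and $\ell(AB)$ by at most $\eta$, at every point of $Q$. In both cases,
\[
(u,v,x)\longmapsto\bigl(\alpha+u-\ell(GA),\ \ \beta+v-\ell(GB),\ \ \gamma+x-\ell(GAGB)\bigr)
\]
is a continuous map from $Q$ to itself. Indeed, the three components have sum zero since $\det G=1$, and their entries are bounded by $\eta$, $\eta$ and $c+\eta$ in absolute value. By Brouwer's theorem the map has a fixed point. There we have $\ell(GA)=\alpha$, $\ell(GB)=\beta$ and $\ell(GAGB)=\gamma$. The factors $GA$ and $GB$ are tnn, and they are totally positive when $\eta>0$.
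\end{proof}

The problem of deciding which ratios of products of principal minors are bounded on totally positive matrices was studied in \cite{FGJ}. Theorem \ref{main} solves the corresponding problem for the eigenvalues of $A$, $B$ and $AB$. Let $\lc_n\subseteq\bbR^{3n}$ be the polyhedral cone of triples of decreasing lists that satisfy \eqref{lidskii}, with equality for $|J|=n$.

\begin{cor}\label{ratios}
Let $a,b,c\in\bbR^n$. The following are equivalent:

{\rm (a)} The product $\prod_j\lambda_j(A)^{a_j}\lambda_j(B)^{b_j}\lambda_j(AB)^{c_j}$ has a positive lower bound as $A$ and $B$ range over the invertible $n\times n$ tnn matrices.

{\rm (b)} The linear form $\varphi(\alpha,\beta,\gamma):=\sum_j(a_j\alpha_j+b_j\beta_j+c_j\gamma_j)$ is nonnegative on $\lc_n$.
\end{cor}

\begin{proof}
If (b) holds, then Theorem \ref{main}(1) shows that the product is at least $\exp(-\varphi(0,0,\kappa))$. Suppose that $\varphi(\xi)<0$ for some $\xi\in\lc_n$. By Theorem \ref{main}(2), the triple $t\xi+(0,0,(4n\log n)\rho)$ is realised for every $t>0$, and the product tends to $0$ as $t\to\infty$.
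\end{proof}

We close by computing one of the sets $\hc(\alpha,\beta)$ exactly. It shows that a description by linear inequalities must involve some error.

\begin{example}\label{cusp}
Take $n=3$ and $\alpha=\beta=0$. For a decreasing list $\gamma$ with sum zero, set $u:=\sum_je^{\gamma_j}-3$ and $v:=\sum_je^{-\gamma_j}-3$. These numbers are nonnegative and determine $\gamma$. We claim that
\begin{equation}\label{cuspeq}
\gamma\in\hc(0,0)\quad\Longleftrightarrow\quad4|u-v|\le\min(u,v)^2.
\end{equation}

Let $A$ be tnn with all eigenvalues equal to $1$. Theorem \ref{coefficients}, applied to $A$ and a diagonal matrix unit, gives $a_{ii}\ge1$. As $e_1(A)=3$, all the $a_{ii}$ equal $1$, and then $e_2(A)=3$ forces $a_{ij}a_{ji}=0$ for $i\ne j$. Also $0\le a_{13}\le a_{12}a_{23}$, so that $a_{13}a_{21}=a_{13}a_{32}=0$. Hence
\[
[1,2|1,3](A)=a_{23},\quad[1,3|2,3](A)=a_{12},\quad0\le[1,2|2,3](A)\le a_{12}a_{23},
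\]
and the transposed statements hold as well. Let $B$ be a second such matrix, let $\gamma=\ell(AB)$, and set $x:=a_{12}b_{21}+a_{21}b_{12}$ and $y:=a_{23}b_{32}+a_{32}b_{23}$. Expanding $u=e_1(AB)-3$ and $v=e_2(AB)-3$ by the Cauchy--Binet formula shows that both lie in $[x+y,\ x+y+xy]$. Thus $4|u-v|\le4xy\le(x+y)^2\le\min(u,v)^2$.

Conversely, if the inequality in \eqref{cuspeq} holds, then there are $x,y\ge0$ with $x+y=\min(u,v)$ and $xy=|u-v|$. The tnn matrices
\[
A=\begin{bmatrix}1&x&\epsilon xy\\0&1&y\\0&0&1\end{bmatrix},\qquad
B=\begin{bmatrix}1&0&0\\1&1&0\\ \epsilon&1&1\end{bmatrix}
\]
realise $\gamma$, where $\epsilon=1$ if $u\ge v$ and $\epsilon=0$ otherwise. This proves the claim.

Now consider the ray $\gamma=t(3,-1,-2)$, $t\ge0$, which lies in $\lc(0,0)$. Its origin belongs to $\hc(0,0)$, and so do its points with $t$ large, by Theorem \ref{main}(2). As $t\to0$, however, $u-v=6t^3+O(t^5)$ while $\min(u,v)^2=O(t^4)$. So the points with small $t>0$ do not belong to $\hc(0,0)$, and this set is not convex.
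\end{example}

\end{document}
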